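\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\Fu}{\overline F}
\newcommand{\Fl}{\underline F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\fs}{\mathfrak s}
\newcommand{\la}{\lambda}

\title[Invariant measures on the 1D torus for general Hamiltonians]
{Rate functionals and sharp asymptotics of invariant measures on the one dimensional torus for general Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

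\begin{document}

\begin{abstract}
Faggionato and Gabrielli found a common formula for the large deviation rate functionals of the invariant measures of two solvable models on the 1D torus. For an arbitrary continuous convex Hamiltonian, we determine all the rate functionals of stationary processes with that Hamiltonian. If the Hamiltonian is coercive and vanishes on no interval of momenta, their formula gives the only one. No assumption on the equilibria is needed. The formula also holds for piecewise deterministic Markov processes with any finite number of Lipschitz vector fields having no common zero, unless there are several trapping intervals.

We then go beyond the exponential scale. For switching jump diffusions with Lipschitz coefficients we give an explicit integral formula for the invariant measure, whose relative error tends to zero uniformly.

\medskip
\noindent{\sl Key words}: invariant measure, large deviations, Hamilton--Jacobi equation, piecewise deterministic Markov process, prefactor.

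\medskip
\noindent{\sl AMS subject classification}: 60F10, 60J25, 82C05.
\end{abstract}

\maketitle

\section{Introduction}

Faggionato and Gabrielli \cite{FG} studied two small noise systems on the torus $\T=\R/\Z$ whose stationary densities can be written down. One is a diffusion. The other is a piecewise deterministic Markov process (PDMP) switching between two nonvanishing vector fields, solved in \cite{FGR}. In both cases the density is proportional to
\begin{equation}\label{shape}
\int_x^{x+1}\cK(x,y)\,e^{\la(S(y)-S(x))}\,dy,\qquad S(x)=\int_0^xF(s)\,ds,
\end{equation}
where $\la$ is the large parameter and $F,\cK$ depend on the model. Up to a constant, the large deviation (LD) rate functional is therefore
\begin{equation}\label{Phi}
\Phi_F(x)=\min_{y\in[x,x+1]}\bigl(S(x)-S(y)\bigr).
\end{equation}
Theorem 2.3 of \cite{FG} describes $\Phi_F$ and, when $\{F=0\}$ has finitely many components, identifies it with the solution of the optimization problem of Freidlin and Wentzell \cite{FW}. Theorem 2.4 of \cite{FG} shows that $\Phi_F$ is a viscosity solution of $H(x,\Phi')=0$ for every convex Hamiltonian vanishing at $p=0$ and $p=F(x)$. This suggests that $\Phi_F$ is the rate functional of every model with such a Hamiltonian. It does not prove it, because the equation has other solutions, for instance the constants.

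We settle this question for every continuous convex Hamiltonian. Theorem \ref{main} gives a necessary and sufficient condition for a function to occur as a rate functional. For coercive $H$, the functions that occur are exactly those given by \eqref{Phi}, with $F$ a measurable choice of the second zero of $H(x,\cdot)$. Theorem \ref{sharp} shows that \eqref{shape} is universal as well. It holds up to a factor $1+o(1)$, with an explicit kernel, for switching diffusions, for PDMPs with any finite number of states, and for walks with bounded jumps. The zero set of $F$ is arbitrary in both theorems.

The general theories of \cite{FW} and Puhalskii \cite{P} apply in any dimension, but require a finite or locally finite family of equilibria or equivalence classes. For the diffusion on $\T$, Gao and Liu \cite{GL} interpret \eqref{Phi} as a selection principle for weak KAM solutions. Landim and Seo \cite{LS} extract its prefactor from \eqref{shape}, under finiteness and nondegeneracy assumptions. Aleandri, Colangeli and Gabrielli \cite{ACG} extend the exact formula to diffusions on metric graphs. The processes considered here have in general no explicit stationary density. For switching systems such densities are usually approximated by formal WKB expansions, see for example \cite{N}.

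Our proofs use the fact that the stationary current is the same through every point of $\T$. The idea of identifying subsequential rate functionals by balancing fluxes appears in \cite{P}. In one dimension the balance gives first order differential inequalities. With suitable test functions it gives a scalar differential equation, accurate enough to determine the prefactor.

\section{Models and results}

Functions and measures on $\T$ are identified with their periodic lifts to $\R$. We write $s_\pm=(\pm s)\vee0$. Every large deviation principle (LDP) has speed $\la\to\infty$. The positive constants $c,C$ do not depend on $\la$.

\subsection{Models}

A \emph{Hamiltonian} is a continuous function $H:\T\times\R\to\R$, convex in the second variable, with $H(x,0)=0$.

\begin{Def}\label{model}
An $H$--model consists, for each $\la$, of a time step $t_\la$, a Markov kernel $P^\la(x,dz)$ from $\T$ to $\R$, and a probability $\mu^\la$ on $\T$ invariant under the random move $x\mapsto x+z$. We require that $t_\la\to0$, that $\la t_\la\ge1$, and that for each $p\in\R$
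\begin{equation}\label{Hconv}
\frac1{\la t_\la}\log\int e^{\la pz}P^\la(x,dz)\longrightarrow H(x,p),
\end{equation}
uniformly for $x$ outside a $\mu^\la$--null set. The current is
$J^\la=t_\la^{-1}\int_\T\int zP^\la(x,dz)\mu^\la(dx)$.
\end{Def}

For a stationary process, $P^\la$ is the law of the displacement in time $t_\la$ given the initial position. The process need not be Markov.

Our main examples are the \emph{switching models}. Let $E=\{1,\dots,n\}$, and let $(X_t,\sigma_t)$ be any stationary solution on $\T\times E$ of the martingale problem for
\begin{multline}\label{gen}
L_\la f(x,i)=b_i(x)f'(x,i)+\frac{a_i(x)}{2\la}f''(x,i)\\
+\la\sum_j\int\bigl[f(x+z/\la,j)-f(x,i)\bigr]\nu_{ij}(x,dz).
\end{multline}
Here $a_i\ge0$ and $b_i$ are continuous, and the $\nu_{ij}(x,\cdot)$ are finite measures on a fixed interval $[-R_0,R_0]$, weakly continuous in $x$. If $n\ge2$, the matrix $\nu_{ij}(x,\R)$ is assumed irreducible for every $x$. We write $(\mu_i^\la)_{i\in E}$ for the stationary law and $\mu^\la=\sum_i\mu_i^\la$.

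A PDMP has $a_i=0$ and $\nu_{ij}=q_{ij}(x)\delta_0$. A \emph{lattice chain} has $a_i=b_i=0$, measures $\nu_{ij}$ carried by $\Z$, integer $\la$, and $X_t\in\la^{-1}\Z$.

Consider the matrix
\begin{equation}\label{A}
A(x,p)_{ij}=\int e^{pz}\nu_{ij}(x,dz)+\delta_{ij}\Bigl(\tfrac12a_i(x)p^2+b_i(x)p-\sum_k\nu_{ik}(x,\R)\Bigr).
\end{equation}
For real $p$, let $H(x,p)$ be its Perron eigenvalue. Let $r(x,p)$ and $\ell(x,p)$ be the positive right and left eigenvectors, normalized by $r_1=1$ and $\ell r=1$. They are analytic in $p$, and $r(x,0)=\one=(1,\dots,1)^T$.

\subsection{Classification of the LD functionals}

For any Hamiltonian, $H(x,p)/p$ is nondecreasing in $p\ne0$. We define, with values in $[-\infty,\infty]$,
\[
\Fl(x)=\sup\{p\neq0:H(x,p)/p<0\},\qquad \Fu(x)=\inf\{p\ne0:H(x,p)/p>0\}.
\]
Then $\Fl\le\Fu$, the function $\Fl$ is lower semicontinuous, and $\Fu$ is upper semicontinuous. A real $p\ne0$ lies in $[\Fl(x),\Fu(x)]$ iff $H(x,p)=0$, and $0$ lies there iff $H(x,\cdot)\ge0$. Both endpoints are finite iff $H(x,\cdot)$ is coercive. They coincide iff $H(x,\cdot)$ vanishes on no interval. If they coincide everywhere, their common value $F:\T\to[-\infty,\infty]$ is continuous.

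For bounded measurable $F$ put $I_F=\Phi_F-\min\Phi_F$. As noted in \cite[Remark 1]{FG}, $\Phi_F$ differs by a constant from
\begin{equation}\label{W}
W(x)=\inf_{y\in[x,x+1]}\Bigl(\int_x^yF_-+\int_y^{x+1}F_+\Bigr).
\end{equation}
This expression also makes sense for continuous $F:\T\to[-\infty,\infty]$. For such $F$ we put $O=\{|F|<\infty\}$. A \emph{trap} is a component $(u,u')$ of $O$ with $F(u)=-\infty$ and $F(u')=+\infty$.

Let $\cR(H)$ be the set of rate functionals $I$ such that the measures $\mu^\la$ of some $H$--model satisfy the LDP with $I$ along some sequence $\la\to\infty$. Since $\T$ is compact, every sequence has a subsequence along which an LDP holds \cite[Lemma 4.1.23]{DZ}. So if $\cR(H)$ has a single element, every $H$--model satisfies the LDP with it.

The subdifferential $D^-I(x)$ is the set of $p\in\R$ such that $I(y)\ge I(x)+p(y-x)+o(y-x)$ as $y\to x$. It is empty by convention if $I(x)=\infty$.

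\begin{Th}\label{main}
Let $H$ be a Hamiltonian.
\begin{itemize}
\item[(i)] A lower semicontinuous $I:\T\to[0,\infty]$ with $\min I=0$ belongs to $\cR(H)$ if and only if it satisfies one of the following conditions:
\begin{itemize}
\item[$(+)$] for all $x$ and $p\in D^-I(x)$ we have $p\ge\Fl(x)$, and also $p\le\Fu(x)$ if $I(x)<\sup I$;
\item[$(-)$] for all $x$ and $p\in D^-I(x)$ we have $p\le\Fu(x)$, and also $p\ge\Fl(x)$ if $I(x)<\sup I$.
\end{itemize}
Each such $I$ is the rate functional of an $H$--model without passing to a subsequence.

\item[(ii)] If $H(x,\cdot)$ is coercive for all $x$, then
\[
\cR(H)=\{I_F: F\text{ measurable},\ \Fl\le F\le\Fu\}.
\]
In particular, if also $\Fl=\Fu=F$ almost everywhere, every $H$--model satisfies the LDP with rate functional $I_F$.

\item[(iii)] Suppose that $\Fl=\Fu=F$ everywhere and that
\begin{equation}\label{nonint}
\int_{x-\delta}^x|F|=\int_x^{x+\delta}|F|=\infty\qquad\text{for all }x\notin O,\ \delta>0.
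\end{equation}
Then $W\not\equiv\infty$ if and only if there is at most one trap. In that case every $H$--model satisfies the LDP with rate functional $W-\inf W$.
\end{itemize}
\end{Th}

The signs in (i) correspond to the direction of the current. Only subdifferentials are tested, as for the semicontinuous viscosity solutions of Barron and Jensen \cite{BJ}.

\begin{Rem}
Convexity alone does not determine the rate functional. For $H=(|p|-1)_+^2$, part (ii) shows that $\cR(H)$ consists of all $1$--Lipschitz functions with minimum zero. Alternating between two models gives an $H$--model with no LDP. Remark \ref{needed} shows that \eqref{nonint} cannot be dropped from (iii).
\end{Rem}

\begin{Pro}\label{switch}
A switching model is an $H$--model, with $H$ the Perron eigenvalue of \eqref{A}. We have $\Fl(x)=\Fu(x)$ unless $H(x,\cdot)\equiv0$.

For a PDMP with Lipschitz fields $b_1,\dots,b_n$ having no common zero, the hypotheses of Theorem \ref{main}(iii) hold. If there is at most one trap, any choice of invariant measures thus satisfies the LDP with $W-\inf W$. If there are several traps, then for every $\la$ there are invariant measures with disjoint supports.
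\end{Pro}

\subsection{Universality of the stationary density}\label{secsharp}

We now consider a switching model under three assumptions.
\begin{itemize}
\item[(A)] The coefficients are Lipschitz in $x$, the $\nu_{ij}$ in total variation norm.
\item[(B)] $H(x,\cdot)\not\equiv0$ for every $x$.
\item[(C)] $A(x,\ii\xi)$ is invertible for every $x$ and every real $\xi\ne0$. For a lattice chain this is required only for $\xi\notin2\pi\Z$.
\end{itemize}
Assumption (C) is aperiodicity. Both (B) and (C) hold if at every point some $a_i$ or $b_i$ is nonzero. Indeed $H$ dominates the diagonal entries of $A$, which gives (B), and (C) follows from Lemma \ref{spectral}(b).

For $x\in O$ we define
\begin{equation}\label{defs}
\begin{aligned}
\Delta(x,p)&=\frac{H(x,p)}{p\,(p-F(x))},&\qquad \alpha(x,p)&=\frac{\ell(x,p)}{\Delta(x,p)},\\
\chi(x)&=\frac{r(x,F(x))-\one}{F(x)},& N(x,p)&=A(x,p)\Bigl(\frac{\one}{p}+\chi(x)\Bigr).
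\end{aligned}
\end{equation}
All singularities are removable; in particular $\chi(x)=\partial_pr(x,0)$ if $F(x)=0$. Since $\Delta$ is a second divided difference of $H$, Lemma \ref{spectral}(a) gives $\Delta>0$. The Perron eigenvalue is simple, so $H,r,\ell$ and their $p$--derivatives are Lipschitz in $x$. As $F(x)$ is a simple zero of $H(x,p)/p$, it follows that $F$ and the functions \eqref{defs} are locally Lipschitz on $O$. We set, almost everywhere,
\begin{equation}\label{gamma}
\gamma(x)=\alpha(x,p)\Bigl[\partial_pA(x,p)\,\chi'(x)+\tfrac12F'(x)\,\partial_p^2N(x,p)\Bigr]\Big|_{p=F(x)},
\end{equation}
and define the positive kernel
\begin{equation}\label{kernel}
\cK_i(x,y)=\alpha_i\bigl(x,F(x)-F(y)\bigr)\exp\Bigl(-\int_x^y\gamma\Bigr).
\end{equation}

We write $\mu_i^\la\simeq\varrho_i^\la$ on an open set if, for every $h>0$ and $i\in E$,
\[
\mu_i^\la\bigl([x,x+h/\la)\bigr)=(1+o(1))\int_x^{x+h/\la}\varrho_i^\la(y)\,dy
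\]
locally uniformly for $x$ in that set. For a lattice chain the notation means that $\la\mu_i^\la(\{x\})=(1+o(1))\varrho_i^\la(x)$ at lattice points, again locally uniformly.

\begin{Th}\label{sharp}
Assume (A), (B) and (C).
\begin{itemize}
\item[(i)] If $F$ is finite, then uniformly on $\T$
\begin{equation}\label{formula}
\mu_i^\la\simeq\frac1{Z_\la}\int_x^{x+1}\cK_i(x,y)\,e^{\la\int_x^yF}\,dy,
\end{equation}
where $Z_\la$ is the normalization constant.

\item[(ii)] Suppose that \eqref{nonint} holds and that there is exactly one trap. Fix a point $x_0$ in it. Then there are constants $c_\la$ such that, on the trap,
\[
\mu_i^\la\simeq c_\la\,\alpha_i(x,F(x))\exp\int_{x_0}^x(\gamma-\la F).
\]

\item[(iii)] Suppose that \eqref{nonint} holds and that $F$ takes the value $-\infty$ but not $+\infty$. Then $J^\la>0$ for large $\la$, and on a neighborhood of $\T\setminus O$
\[
\mu_i^\la\simeq J^\la\,\ell_i(x,0)/\partial_pH(x,0).
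\]
Let $V$ be an open interval with closure in a component $(u,u')$ of $O$. If $y_*<u'$ is close enough to $u'$, then on $V$
\[
\mu_i^\la\simeq\la J^\la\int_x^{y_*}\cK_i(x,y)\,e^{\la\int_x^yF}\,dy.
\]

\item[(iv)] Suppose that the model is a PDMP, or that all the $a_i$ are strictly positive. Then on compact subsets of the sets in (i)--(iii), $\mu_i^\la$ has a density for large $\la$. Its ratio to the stated expression tends to $1$ in $L^\infty$.
\end{itemize}
\end{Th}

The case in which $+\infty$ is the only infinite value follows from (iii) by reflection. The theorem thus covers every PDMP with Lipschitz coefficients, no common zero of the fields and at most one trap, on the whole set where the rate functional is finite. We claim no rate for the error, and no uniformity up to the endpoints of a trap.

\begin{Rem}
For $n=1$ we have $\gamma=F'\,\partial_p\Delta/\Delta$ at $p=F$. For a scalar diffusion this gives $\gamma=0$ and $\cK=2/a(x)$, and \eqref{formula} is the exact density. For a PDMP we have $A=Q+pB$, where $Q$ is the matrix of switching rates and $B=\mathrm{diag}(b_i)$. In that case $\gamma=\ell B\chi'/(\ell B\chi)$ with $\ell=\ell(x,F(x))$.
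\end{Rem}

\subsection{Outline of the paper}
Sections \ref{nec} and \ref{suf} contain the proof of Theorem \ref{main}, and Section \ref{secswitch} that of Proposition \ref{switch}. Section \ref{frozen} studies the process with frozen coefficients. Theorem \ref{sharp} is proved in Sections \ref{local} and \ref{point}.

\section{Proof of Theorem \ref{main}: identification of the limit points}\label{nec}

Take an $H$--model and a sequence along which the LDP holds with rate functional $I$. By Jensen's inequality and \eqref{Hconv}, $J^\la$ is bounded. Passing to a subsequence, we assume that $J^\la$ has constant sign and that
\[
-\la^{-1}\log|J^\la|\to\omega\in[0,\infty].
\]
The reflection $x\mapsto-x$ replaces $H$ by $H(-x,-p)$, $J^\la$ by $-J^\la$, and $(\Fl,\Fu)$ by $(-\Fu(-\cdot),-\Fl(-\cdot))$. It exchanges $(+)$ and $(-)$, and it replaces the function \eqref{W} by $W(-\cdot)$. We may therefore assume that $J^\la\ge0$.

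\begin{Le}\label{ineq}
We have $I\le\omega$ everywhere. Moreover, let $G$ be a real continuous function on $[x_1,x_2]$. Then
\begin{align}
I(x_1)&\ge\min\Bigl\{I(x_2)-\int_{x_1}^{x_2}G,\ \ \omega-\max_{y\in[x_1,x_2]}\int_{x_1}^yG\Bigr\}&&\text{if }G>\Fu,\label{L1}\\
I(x_2)&\ge I(x_1)+\int_{x_1}^{x_2}G&&\text{if }G<\Fl.\label{L2}
\end{align}
\end{Le}

\begin{proof}
Let $f:\R\to\R$ be Lipschitz with $f'$ of compact support. The periodic function $\sum_{l\in\Z}f'(\cdot+l)$ equals the constant $\int f'$ plus the derivative of a periodic function. Hence invariance gives
\begin{equation}\label{flux}
\int_\R\mu^\la(dx)\int P^\la(x,dz)\,[f(x+z)-f(x)]=t_\la J^\la\int f'.
\end{equation}
For all $\delta,K,K'>0$, \eqref{Hconv} and $t_\la\to0$ imply
\[
\int_{|z|>\delta}e^{\la K|z|}P^\la(x,dz)\le e^{-\la K'\delta}\int e^{\la(K+K')|z|}P^\la(x,dz)=e^{-\la K'\delta+o(\la)}.
\]
So the left side is \emph{negligible}, by which we mean $O(e^{-C\la})$ for every $C$. Suppose that $f'$ has fixed support and $|f'|\le e^{C\la}$. Then $\sum_l|f(x+l+z)-f(x+l)|\le Ce^{C\la}|z|$, and we can restrict \eqref{flux} to $|z|\le\delta$ with a negligible error.

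Taking $f'=1_{[x-\delta,x+\delta]}$ gives $t_\la|J^\la|\le\mu^\la([x-2\delta,x+2\delta])$ up to a negligible term. The LD upper bound and lower semicontinuity yield $I(x)\le\omega$.

Now let $G>\Fu$. Extend $G$ continuously to a slightly larger interval, where the inequality persists by semicontinuity. By compactness there is a finite set of nonzero momenta with the following property. For all small $\delta$ and every $x\in[x_1-\delta,x_2]$, some $p$ in the set satisfies $H(x,p)/p\ge c$, and $p\le G$ on $[x-\delta,x+\delta]$.

Put $\Sigma(y)=\int_{x_1}^yG$ and take $f'=e^{\la\Sigma}1_{[x_1-\delta,x_2+\delta]}$. For $x,p$ as above and $|z|\le\delta$ of either sign,
\[
f(x+z)-f(x)\ge\int_x^{x+z}e^{\la\Sigma}\ge e^{\la\Sigma(x)}\,\frac{e^{\la pz}-1}{\la p}.
\]
Since $\la t_\la\ge1$, \eqref{Hconv} shows that the integral of the last fraction over $|z|\le\delta$ is at least $c/\la$ for large $\la$. For $|z|\le\delta$, the increment of $f$ is nonnegative when $x<x_1-\delta$ or $x>x_2+2\delta$. It is at least $-e^{\la(\Sigma(x_2)+C\delta)}$ when $x\in[x_2,x_2+2\delta]$. Thus \eqref{flux} gives, up to a negligible term,
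\begin{multline*}
\frac c\la\,e^{-C\la\delta}\mu^\la\bigl((x_1-\delta,x_1+\delta)\bigr)\\
\le e^{\la(\Sigma(x_2)+C\delta)}\mu^\la([x_2,x_2+2\delta])+C(J^\la)_+\,e^{\la(\max_{[x_1,x_2]}\Sigma+C\delta)}.
\end{multline*}
Letting $\la\to\infty$ and then $\delta\to0$ proves \eqref{L1}. The last estimate holds for either sign of $J^\la$. In the reflected model its last term vanishes, and we obtain \eqref{L2}.
\end{proof}

\noindent{\sl Necessity in part (i).}
Let $p\in D^-I(x)$, and let $G<\Fl(x)$ be a constant. By \eqref{L2}, $I(y)\le I(x)+G(y-x)$ for $y<x$ close to $x$, so $p\ge G$. Next suppose that $I(x)<\omega$ and let $G>\Fu(x)$ be a constant. For $y>x$ close to $x$, the second term in the minimum \eqref{L1} on $[x,y]$ exceeds $I(x)$. Hence $I(y)\le I(x)+G(y-x)$, and $p\le G$. Since $\sup I\le\omega$, condition $(+)$ holds. \qed

\medskip
Consider an open interval on which $\Fl$ and $\Fu$ are finite, hence locally bounded. Lemma \ref{ineq} with $G=\pm C$ gives $I(x)\ge I(y)-C|x-y|$ locally. So on this interval either $I\equiv\infty$, or $I$ is locally Lipschitz. In the second case the preceding argument shows that
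\begin{equation}\label{diff}
I'\ge\Fl\ \text{ a.e.},\qquad I'\le\Fu\ \text{ a.e. on }\{I<\omega\}.
\end{equation}
These conditions describe a periodic Skorokhod reflection problem, which the next lemma solves.

\begin{Le}\label{refl}
Let $I$ be Lipschitz on $\T$ with $\min I=0$ and $I\le\omega\le\infty$. Let $F$ be bounded and measurable. If $I'\ge F$ a.e., with equality a.e. on $\{I<\omega\}$, then $I=I_F$.
\end{Le}

\begin{proof}
If $I<\omega$ everywhere, then $S$ is periodic, and both $I$ and $\Phi_F$ equal $S$ up to constants. Otherwise, since $I-S$ is nondecreasing,
\[
I(x)-S(x)\le I(y)-S(y)\le\omega-S(y)\qquad(y\ge x).
\]
Equality holds at the first $y\ge x$ with $I(y)=\omega$, and this point lies in $[x,x+1]$. Therefore $I=\omega+\Phi_F$.
\end{proof}

\noindent{\sl The inclusion $\subset$ in part (ii).}
Put $F=I'$ on $\{I<\omega\}$ and $F=\Fl$ elsewhere. By \eqref{diff}, after a change on a null set, $\Fl\le F\le\Fu$. Lemma \ref{refl} gives $I=I_F$. \qed

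\medskip
\noindent{\sl Proof of part (iii).}
By the inclusion just proved we may assume $O\ne\T$. If $F(x)=-\infty$, apply \eqref{L1} on a short interval to the right of $x$, with $G=\frac12(F\vee(-K))$. Letting $K\to\infty$ and using \eqref{nonint}, we get $I(x)=\omega$. If $F(x)=+\infty$, apply \eqref{L2} to the left of $x$ with $G=\frac12(F\wedge K)$. This gives $I(x)=\infty$, and so $\omega=\infty$. In particular $I=\omega$ outside $O$.

On a component of $O$ let $S$ be a primitive of $F$. By \eqref{nonint} it has infinite limits at both ends, and both are $+\infty$ exactly for a trap. Suppose that $\omega=\infty$. By \eqref{diff}, on each component either $I\equiv\infty$ or $I-S$ is constant. Since $I\ge0$, the second alternative is possible only on a trap. Since $\min I=0$, a trap exists. Thus, with $J^\la\ge0$, only two cases can occur.

$\bullet$ \emph{$F$ takes both infinite values, and $\omega=\infty$.} By \eqref{nonint}, $W(x)<\infty$ iff $x\in O$ and, in $(x,x+1)$, all the points with $F=+\infty$ precede all those with $F=-\infty$. This says that $x$ lies in a trap and that there is no other trap. When the trap is unique, the values of $y$ contributing to \eqref{W} stay the same as $x$ moves in it. Hence $W'=F_+-F_-=F$ there. Both $I$ and $W$ are infinite outside the trap, so $I=W-\inf W$.

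$\bullet$ \emph{The only infinite value of $F$ is $-\infty$, and $\omega<\infty$.} There is no trap, $F_+$ is bounded, and
\[
W(x)=\int_0^1F_+-\sup_{y\in[x,x+1]}\int_x^yF.
\]
For $x\notin O$ the supremum is zero and $I(x)=\omega$. Let $x$ lie in a component $(u,u')$ of $O$. The supremum can then be restricted to $[x,u')$. Since $S\to-\infty$ at $u'$ and $I\ge0$, there is a first point of $[x,u')$ at which $I=\omega$. The argument of Lemma \ref{refl} gives $I(x)=\omega-\max_{y\in[x,u')}\int_x^yF$. So $I-W$ is constant on $\T$. \qed

\medskip
We record what this proof says about the current. If there is a trap, $J^\la$ is negligible. If $-\infty$ is the only infinite value, then $J^\la\le0$ along a subsequence is impossible, because the reflected model would fall in neither case. Hence
\begin{equation}\label{current}
J^\la=e^{-\la(\omega+o(1))}>0,\qquad\omega=\max(W-\inf W)<\infty.
\end{equation}

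\begin{Rem}\label{needed}
Consider the nearest neighbor lattice chain with rate $1$ to the right and rate $8\sin^2\pi x$ to the left. Then $F=\log(8\sin^2\pi x)$ is integrable and $S(1)=\log2>0$. The chain cannot leave $0$ to the left, so $J^\la\ge0$. By \eqref{diff}, $I-S$ is nondecreasing on $(0,1)$ for every limit point $I$. The function $W$ is continuous and periodic, so $W-S$ is not nondecreasing there. Thus Theorem \ref{main}(iii) fails without \eqref{nonint}.
\end{Rem}

\section{Proof of Theorem \ref{main}: construction of the models}\label{suf}

Let $R>1$. We call a bounded measurable $F$ on $\T$ \emph{$(R,\delta)$--admissible} if there is a measurable map $y(\cdot)$ such that, almost everywhere,
\[
|y(x)-x|\le\delta,\qquad \Fl(y(x))\wedge R\le F(x)\le\Fu(y(x))\vee(-R).
\]
We write $I_k\rightharpoonup I$ if $\max(\varphi-I_k)\to\max(\varphi-I)$ for all $\varphi\in C(\T)$.

\begin{Le}\label{build}
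Let $F_k$ be $(R_k,\delta_k)$--admissible, with $R_k\to\infty$ and $\delta_k\to0$. Suppose that $I$ is lower semicontinuous and $I_{F_k}\rightharpoonup I$. Then some $H$--model satisfies the LDP with $I$.
\end{Le}

\begin{proof}
Choose $\varepsilon_k>0$ with $\varepsilon_k(1+\|F_k\|_\infty)\to0$, and put
\[
\tilde H_k(x,p)=H(y_k(x),p)+c_k(x)\,(|p|-R_k+1)_++\varepsilon_k\,p\,(p-F_k(x)).
\]
If $F_k(x)$ lies between $\Fl(y_k(x))$ and $\Fu(y_k(x))$, take $c_k(x)=0$. Otherwise $|F_k(x)|\ge R_k$ and $H(y_k(x),F_k(x))<0$. We then choose $c_k(x)>0$ so that $\tilde H_k(x,F_k(x))=0$. The function $c_k$ is bounded. In both cases $\tilde H_k(x,\cdot)$ is strictly convex and $\tilde H_k(x,p)/p$ has the sign of $p-F_k(x)$.

Mollify $\tilde H_k$ in $x$. The result is a strictly convex Hamiltonian, whose second zero is bounded by $\|F_k\|_\infty$. As the mollification parameter tends to zero, this zero converges to $F_k$ at the common Lebesgue points of the functions $\tilde H_k(\cdot,p)$, $p\in\mathbb Q$. Note also that $\|I_F-I_G\|_\infty\le2\|F-G\|_{L^1}$. We therefore obtain Hamiltonians $H_k\to H$, locally uniformly, with unique finite second zeros $G_k$ such that $I_{G_k}\rightharpoonup I$.

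Fix $K>k+\|G_k\|_\infty$, and let $K'$ be a Lipschitz constant of all the $H_k(x,\cdot)$ on $[-K-1,K+1]$. Put
\[
L_k(x,v)=\max_{|p|\le K}\bigl(pv-H_k(x,p)\bigr).
\]
Take $t_\la=\la^{-1/2}$ and $z=t_\la v$, where $v$ has density proportional to $e^{-\la t_\la L_k(x,v)}$ on $[-K',K']$. This kernel is Feller, so it has an invariant probability $\mu^\la$. By Laplace's method, \eqref{Hconv} holds locally uniformly in $(x,p)$ with limit $\max_{|v|\le K'}(pv-L_k(x,v))$. By convex duality this limit equals $H_k$ for $|p|\le K$, so its second zero is $G_k$. By Section \ref{nec} and Varadhan's lemma,
\[
\la^{-1}\log\int e^{\la\varphi}d\mu^\la\to\max(\varphi-I_{G_k}),\qquad\varphi\in C(\T).
\]

Now let $k=k(\la)$ tend to infinity slowly enough. We get an $H$--model for which the left side converges to $\max(\varphi-I)$ for a countable dense set of $\varphi$, hence for all $\varphi$. On a compact space this is equivalent to the LDP with $I$ \cite[Section 4.4]{DZ}.
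\end{proof}

The inclusion $\supset$ in part (ii) follows by taking $F_k=F$ and $y_k(x)=x$.

\medskip
\noindent{\sl Sufficiency in part (i).}
By reflection we may assume $(+)$. Put $\omega=\sup I$, let $\Omega$ be the closure of $\{I<\infty\}$, and define
\[
I^{(q)}(x)=\min_{y\in\R}\bigl(I(y)+q(x-y)^2\bigr).
\]
These functions are Lipschitz and periodic, with $0\le I^{(q)}\le I$. As $q\to\infty$ we have $I^{(q)}\rightharpoonup I$. At a point of differentiability the minimizer is $y(x)=x-(I^{(q)})'(x)/(2q)$, and $(I^{(q)})'(x)\in D^-I(y(x))$.

Fix $R>1$ and $\delta>0$. Some finite subset of $\{I<\infty\}$ is $\delta$--dense in $\Omega$. Hence $I^{(q)}(x)\le C_\delta+4q\delta^2$ when $\mathrm{dist}(x,\Omega)\le\delta$. For large $q$ it follows that $|y(x)-x|\le3\delta$ at these points.

$\bullet$ \emph{Case $\omega<\infty$.} Here $\Omega=\T$. Put $F=(I^{(q)})'$ on $\{I^{(q)}<\omega\}$, where $I(y(x))<\omega$. Almost everywhere on $\{I^{(q)}=\omega\}$ the derivative vanishes, so $y(x)=x$ and $\Fl(x)\le0$. There we put $F=\Fl\vee(-R)$. By $(+)$, $F$ is $(R,3\delta)$--admissible. Lemma \ref{refl} gives $I_F=I^{(q)}$.

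$\bullet$ \emph{Case $\omega=\infty$.} Now every $p\in D^-I(y)$ lies in $[\Fl(y),\Fu(y)]$. Let $(u,u')$ be one of the finitely many components of $\T\setminus\Omega$ of length greater than $2\delta$. For a fixed $x\in(u,u+\delta)$, the minimizers $y$ tend to $u$ as $q\to\infty$, while $2q(x-y)\in D^-I(y)$ tends to $+\infty$. By upper semicontinuity $\Fu(u)=+\infty$. In the same way $\Fl(u')=-\infty$.

Outside these components put $F=(I^{(q)})'$. On $(u,u')$ put
\[
F=\begin{cases}T_1&\text{on }(u,u+\delta),\\ (\Fl\vee(-R))\wedge R&\text{on }[u+\delta,u'-\delta],\\ -T_2&\text{on }(u'-\delta,u').\end{cases}
\]
The constants $T_1,T_2\ge R$ are related by $\int_u^{u'}F=I^{(q)}(u')-I^{(q)}(u)$. Taking $y=u$, $y=x$ and $y=u'$ on the three pieces, we see that $F$ is $(R,3\delta)$--admissible. It has a periodic primitive equal to $I^{(q)}$ outside these components. If $T_1,T_2$ are large, this primitive is at least $I^{(q)}$ inside them, where $I=\infty$. It has minimum zero, so it equals $I_F$.

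In both cases $I^{(q)}\le I_F\le I$. Let $R\to\infty$ and $\delta\to0$, with $q\to\infty$ fast enough, and apply Lemma \ref{build}. \qed

\section{Proof of Proposition \ref{switch}}\label{secswitch}

The first statement is a standard perturbed test function argument, cf.\ \cite{FK}. Lift $X$ to $\R$ and take $t_\la=\la^{-1/2}$. Fix $p$ and $\eta>0$. Let $f(x,i)=e^{\la px}\tilde r_i(x)$, with $\tilde r$ smooth, periodic and close to $r(\cdot,p)$. For large $\la$ we have $|L_\la f/(\la f)-H(x,p)|\le\eta$. The process
\[
\frac{f(X_t,\sigma_t)}{f(X_0,\sigma_0)}\exp\Bigl(-\int_0^t\frac{L_\la f}f(X_s,\sigma_s)\,ds\Bigr)
\]
is a positive local martingale. The same construction with $2p$ bounds its second moment at bounded stopping times, so it is a martingale.

Doob's inequality with $p=\pm K$, for arbitrary $K$, shows that the event $\sup_{s\le t_\la}|X_s-X_0|>\delta$ has negligible probability given $(X_0,\sigma_0)$. By Cauchy--Schwarz, this event contributes negligibly to the expectations of the martingale and of $e^{\la p(X_{t_\la}-X_0)}$. On its complement $|H(X_s,p)-H(X_0,p)|\le\eta$, if $\delta$ is small. Therefore, almost surely,
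\[
\Bigl|\log\mathbb E\bigl[e^{\la p(X_{t_\la}-X_0)}\,\big|\,X_0,\sigma_0\bigr]-\la t_\la H(X_0,p)\Bigr|\le2\eta\la t_\la+C_\eta.
\]
Averaging over $\sigma_0$ gives \eqref{Hconv}. The function $H$ is continuous, and it is convex in $p$ by \eqref{Hpp} below. Being analytic, $H(x,\cdot)$ vanishes on an interval only if it vanishes identically.

Now consider the PDMP. We have $H(x,p)\ge pb_i(x)+Q_{ii}(x)$, so $H(x,\cdot)\not\equiv0$. Suppose that $F(x_0)=-\infty$. Then $H(x_0,p)<0$ for all $p<0$, which forces $b_i(x_0)\ge0$ for all $i$. For $p\le-1$ we have, entry by entry,
\[
Q(x)+pB(x)\le Q(x)-B(x_0)+C|p|\,|x-x_0|\,\mathrm{Id}.
\]
Since $H(x_0,-1)<0$, monotonicity and continuity of the Perron eigenvalue give $H(x,p)\le-c+C|p|\,|x-x_0|$ for $x$ near $x_0$. Hence $F(x)\le-c/(C|x-x_0|)$ near $x_0$. The case $F(x_0)=+\infty$ is symmetric, and \eqref{nonint} follows.

At the left end of a trap all the fields are nonnegative, and at the right end they are all nonpositive. So the closure of a trap is forward invariant and carries an invariant probability. Distinct traps have disjoint closures. \qed

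\section{The process with frozen coefficients}\label{frozen}

Let $\cL^x$ be the operator \eqref{gen} with $\la=1$ and with coefficients frozen at $x$. It acts on functions of $(v,i)\in\R\times E$. Functions are column vectors and measures are row vectors. The symbol $dv$ in a measure denotes Lebesgue measure or, for a lattice chain, counting measure on a translate of $\Z$. We often omit $x$ from the notation.

\begin{Le}\label{spectral}
(a) If $H(x,\cdot)$ is not linear, in particular if $x\in O$, then $\partial_p^2H(x,p)>0$ for all $p$.

(b) Let $s,\xi\in\R$. If $H(s)\le0$ and $A(s+\ii\xi)$ is singular, then $H(s)=0$, the matrix $A(\ii\xi)$ is singular, and $\xi a_i=\xi b_i=0$ for all $i$.
\end{Le}

\begin{proof}
Put $\tilde\nu_{ij}(dz)=e^{pz}(r_j/r_i)\nu_{ij}(dz)$ and $u_i=\partial_p\log r_i$. For every $i$,
\begin{equation}\label{eig}
H=\tfrac12a_ip^2+b_ip+\sum_j\bigl(\tilde\nu_{ij}(\R)-\nu_{ij}(\R)\bigr).
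\end{equation}
The probability $(\ell_ir_i)_i$ is invariant for the rates $\tilde\nu_{ij}(\R)$. Differentiate \eqref{eig} twice and average with this probability. The terms containing $\partial_pu$ cancel, and
\begin{equation}\label{Hpp}
\partial_p^2H=\sum_i\ell_ir_i\Bigl(a_i+\sum_j\int(z+u_j-u_i)^2\tilde\nu_{ij}(dz)\Bigr).
\end{equation}
Suppose this vanishes at some $p$. Then $a_i=0$, and $z=u_i-u_j$ for $\nu_{ij}$--a.e.\ $z$. One differentiation of \eqref{eig} gives $b_i=\partial_pH(p)$ for all $i$. For every real $q$, the positive vector $(e^{qu_i})_i$ is then an eigenvector of $A(q)$ with eigenvalue $q\,\partial_pH(p)$. So $H$ is linear. This proves (a).

For (b), write a null vector of $A(s+\ii\xi)$ as $(r_i(s)\psi_i)_i$. With $\tilde\nu$ taken at $p=s$,
\[
\bigl[H(s)-\tfrac12a_i\xi^2+\ii\xi(a_is+b_i)\bigr]\psi_i+\sum_j\int(e^{\ii\xi z}\psi_j-\psi_i)\,\tilde\nu_{ij}(dz)=0.
\]
Take $i$ maximizing $|\psi_i|$ and divide by $\psi_i$. All terms have nonpositive real part. Therefore $H(s)=0$, $\xi a_i=0$, and $e^{\ii\xi z}\psi_j=\psi_i$ for $\nu_{ij}$--a.e.\ $z$. It follows that $\xi b_i=0$. By irreducibility these relations hold for all $i$, and they imply $A(\ii\xi)\psi=0$.
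\end{proof}

From now on (A), (B) and (C) are in force. The next lemma is a statement of Choquet--Deny type \cite{CD}. Its proof uses the Carleman transform from the theory of mean periodic functions \cite{K}.

\begin{Le}\label{liouville}
Let $x\in O$. Let $m$ be a nonnegative measure on $\R\times E$ with $m([-T,T]\times E)\le Ce^{CT}$, such that $\int\cL^xf\,dm=0$ for all $f\in C_c^\infty$. For a lattice chain, assume that $m$ is carried by a translate of $\Z$. Then, for some $c_0,c_1\ge0$,
\begin{equation}\label{two}
m=\bigl[c_0\,\alpha(0)+c_1\,\alpha(F)e^{-Fv}\bigr]dv.
\end{equation}
\end{Le}

\begin{proof}
We first treat the nonlattice case. The measures \eqref{two} form a closed cone. So after mollification we may assume that $m=\rho(v)dv$, with $\rho$ smooth and with derivatives of at most exponential growth. Then
\[
\tfrac12a_j\rho_j''-b_j\rho_j'-\rho_j\sum_k\nu_{jk}(\R)+\sum_i\int\rho_i(v-z)\,\nu_{ij}(dz)=0.
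\]
Define
\[
\Lambda_1(p)=\int_0^\infty e^{pv}\rho(v)\,dv,\qquad\Lambda_2(p)=-\int_{-\infty}^0e^{pv}\rho(v)\,dv.
\]
Let $\Re p<p_1$ and $\Re p>p_2$ be their maximal half planes of convergence. Multiply the equation by $e^{pv}$ and integrate over each half line. The boundary terms consist of a polynomial in $p$ and of integrals over bounded sets, and they are opposite for the two half lines. Thus $\Lambda_1A=Y$ and $\Lambda_2A=Y$, with the same entire function $Y$ of exponential type. So $\Lambda=YA^{-1}$ is a meromorphic extension of both $\Lambda_1$ and $\Lambda_2$. Its poles satisfy $p_1\le\Re p\le p_2$.

If there is a pole, then $p_1$ and $p_2$ are finite. The Laplace transform of a nonnegative function is singular at its abscissa of convergence \cite[Chapter II, \S5]{W}. Hence $p_1$ and $p_2$ are poles. At $p_k$ the leading Laurent coefficient is, up to sign, a nonzero nonnegative left null vector of $A(p_k)$. Pairing it with $r(p_k)$ gives $H(p_k)=0$. By convexity $H\le0$ on $[p_1,p_2]$. Lemma \ref{spectral}(b) and (C) now show that every pole lies in $\{0,F\}$.

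Subtract from $\Lambda$ its principal parts. The remainder is entire. It has finite order, being a quotient of entire functions of finite order. It is $O(1/|\Re p|)$ outside a vertical strip. By the Phragm\'en--Lindel\"of theorem it is bounded, and so it vanishes. Inverting the two transforms gives $\rho(v)=P_0(v)+P_1(v)e^{-Fv}$ on $\R$, with polynomials $P_0,P_1$.

Near $0$ and $F$ the matrix $A^{-1}-r\ell/H$ is analytic. If $F\ne0$, the poles are at most simple, with residues proportional to $\ell(0)$ and $\ell(F)$. This gives \eqref{two}, and letting $v\to\pm\infty$ shows that $c_0,c_1\ge0$. If $F=0$, the pole is at most double, so $\rho$ is affine. Being nonnegative, it is constant, and then it is a multiple of $\ell(0)$.

For a lattice chain, translate the support to $\Z$ and replace the integrals by sums over $v\ge0$ and $v<0$. Then $\Lambda$ is a rational function of $e^p$, regular at $0$ and vanishing at infinity. It is therefore the sum of its principal parts. The same argument places its poles at $1$ and $e^F$ and identifies the coefficients.
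\end{proof}

We now construct test functions that measure the coefficients in \eqref{two}. Write $\hat f(p)=\int_\R e^{-pv}f(v)\,dv$, always with Lebesgue measure, so that $\widehat{\cL^xf}=A\hat f$.

Fix a smooth probability density $\zeta$ of compact support. For $q\in\R$, let $\zeta_q$ be the probability density proportional to $\zeta*(e^{qv}1_{[0,1]})*(e^{qv}1_{[0,1]})$. Translate $\zeta_q$ by $q^{-1}\log\hat\zeta_q(q)$, which is a smooth function of $q\in\R$. Let $\theta^x$ be the distribution function of the translated density with $q=F(x)$, and let $\phi(x,p)$ be the transform of $(\theta^x)'$. Then $\phi$ depends on $x$ smoothly through $F(x)$, and
\begin{equation}\label{phi}
\phi(x,0)=\phi(x,F(x))=1.
\end{equation}
Moreover $\phi(x,\cdot)$ vanishes to second order at $F(x)+2\pi\ii l$ for every integer $l\ne0$. Put
\[
g^x=\theta^x\one+(\theta^x)'\chi(x),\qquad k^x(v)=\int_{-\infty}^ve^{F(x)(v-s)}\cL^xg^x(s)\,ds.
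\]
The function $\cL^xg^x$ has compact support and transform $\phi N$. We have $N(x,F(x))=0$. For $F\ne0$ this is the equation $A(F)r(F)=0$. For $F=0$ it is the derivative of $Ar=Hr$ at $p=0$. Hence $k^x$ has compact support too, and
\begin{equation}\label{k}
(\partial_v-F)k^x=\cL^xg^x,\qquad(p-F)\hat k=A\hat g=\phi N,\qquad\hat g=\phi\,(\one/p+\chi).
\end{equation}

The function $k^x(v)$ is locally Lipschitz in $(x,v)$, with support locally bounded in $x$. At almost every $x$ the functions $a_i,b_i,F,\chi$ are differentiable and the $\nu_{ij}$ are weakly differentiable. The difference quotients of $\nu_{ij}$ are bounded in total variation, so they converge uniformly on compact families of continuous test functions. At such a point $x$, the functions
\[
\cE^x_\la(v)=\partial_xk^x(v)+\la\bigl(\cL^{x+v/\la}-\cL^x\bigr)g^x(v)
\]
therefore converge uniformly in $v$ to $\cE^x(v)=\partial_xk^x(v)+v\,(\partial_x\cL^x)g^x(v)$. Their sizes and supports are bounded, uniformly in $\la$ and locally uniformly in $x$.

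\begin{Le}\label{pairing}
For $m$ as in \eqref{two},
\begin{equation}\label{pair}
\int k^xdm=c_0+c_1,\qquad\int\cL^xg^x\,dm=-Fc_0.
\end{equation}
For almost every $x\in O$, the integral of $\cE^x$ against $\alpha(F)e^{-Fv}dv$ equals $\gamma(x)$.
\end{Le}

\begin{proof}
Let $dv$ first be Lebesgue measure. We claim that $\ell\,\partial_pN=\Delta$ at $p=F$. If $F\ne0$, the left side is $\ell(\partial_pA)r/F=\partial_pH/F=\Delta$. If $F=0$, it is $\ell(\frac12\partial_p^2A\,\one+\partial_pA\,\chi)$. Differentiating $Ar=Hr$ twice shows that this equals $\frac12\partial_p^2H=\Delta$.

By \eqref{phi} and \eqref{k}, the integrals of $k^x$ and $\cL^xg^x$ against $\alpha(F)e^{-Fv}dv$ are therefore $1$ and $0$. This proves \eqref{pair} if $F=0$. If $F\ne0$, we also have $\alpha(0)N(0)=\partial_pH(0)/\Delta(0)=-F$, and so $\alpha(0)\hat k(0)=1$. This proves \eqref{pair} in general.

Next, $\hat\cE=\partial_x\hat k-\partial_p((\partial_xA)\hat g)$. The function $\partial_x\hat g$ is entire, because $\partial_x\phi(x,0)=0$. Differentiate $(p-F)\hat k=A\hat g$ in $x$ and then in $p$. Set $p=F$ and multiply by $\ell=\ell(F)$. Since $\ell A=0$, we get
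\[
\ell\hat\cE=F'\,\ell\,\partial_p\hat k+\ell\,(\partial_pA)\,\partial_x\hat g.
\]
At $p=F$ we have $\partial_p\hat k=\frac12\partial_p^2N+\partial_p\phi\,\partial_pN$, and $\partial_x\phi=-F'\partial_p\phi$ by \eqref{phi}. If $F\ne0$, then
\[
\ell(\partial_pA)\partial_x\hat g=-F'\partial_p\phi\;\ell\,\partial_pN+\ell(\partial_pA)\chi'.
\]
The terms with $\partial_p\phi$ cancel, and $\alpha(F)\hat\cE(F)=\gamma$. Almost everywhere on $\{F=0\}$ we have $F'=0$, hence $\partial_x\phi\equiv0$, and the conclusion is the same.

For a lattice chain, Poisson summation adds the values of the same transforms at $p+2\pi\ii l$, $l\ne0$, multiplied by phases. For $p=F$ these values vanish, because $\phi$, $\partial_p\phi$ and $\partial_x\phi$ vanish there. The point $p=0$ is needed only in \eqref{pair}. There the extra terms vanish because $\ell(0)A(2\pi\ii l)=\ell(0)A(0)=0$.
\end{proof}

\section{Proof of Theorem \ref{sharp}, parts (i)--(iii)}\label{local}

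We write $J=J^\la$ and rescale the invariant measure around $x$ by setting
\[
\int f\,dm^x=\la\sum_i\int_\R f(\la(y-x),i)\,\mu_i^\la(dy).
\]
Put $R_1=R_0+1$ and $M(x)=m^x([-R_1,R_1]\times E)$. The current $J$ is the stationary mean of $L_\la$ applied to the coordinate function. Let $f$ be smooth, equal to $0$ near $-\infty$ and to a constant $f_\infty$ near $+\infty$. Periodization, as in \eqref{flux}, gives
\begin{equation}\label{flux2}
\int\bigl(\cL^{x+v/\la}f\bigr)(v,i)\,m^x(dv,i)=f_\infty J.
\end{equation}
We shall also use that $\cL\Psi(f)\ge\Psi'(f)\cL f$ for smooth convex $\Psi$.

Let $U=\T$ in case (i). In the other cases let $U$ be a compact interval in $O\cap\{W<\infty\}$. Constants may depend on $U$, and $\la$ is taken large.

\begin{Le}\label{doubling}
If $x\in U$ and $|x'-x|\le1/\la$, then $M(x')\le CM(x)$.
\end{Le}

\begin{proof}
Choose $p>0$ such that $H(x,\pm p)\ge1$ on $U$, and put $f_\pm=e^{\pm pv}r(x,\pm p)$. Then $\cL^{x+v/\la}f_\pm\ge f_\pm/2$ on any fixed bounded set of $v$, for large $\la$. Choose $\tau>0$ such that $f_\pm\ge2\tau$ for $|v|\le R_1+1$ and $x\in U$. Let $\Psi$ be smooth and convex, with $\Psi=0$ on $(-\infty,\tau]$ and $\Psi'\ge1$ on $[2\tau,\infty)$. Let $\theta$ be smooth, equal to $0$ for $v\le-1$ and to $1$ for $v\ge1$.

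The function $f=(1-\theta)\Psi(f_+)+\theta\Psi(f_-)$ has compact support. Its image under $\cL^{x+v/\la}$ is bounded, nonnegative for $|v|>R_1$, and at least $\tau$ for $R_1<|v|\le R_1+1$. By \eqref{flux2}, the mass of $m^x$ on $|v|\le R_1+1$ is at most $CM(x)$.
\end{proof}

By the LDP, $\mu^\la(U)\ge e^{-C\la}$. Iterating the lemma gives $M\ge e^{-C\la}$ on $U$. We define
\[
w(x)=\int k^xdm^x,\qquad\beta(x,v)=\frac{\alpha(x,F(x))e^{-F(x)v}-\alpha(x,0)}{F(x)},
\]
where $\beta$ is extended as a divided difference when $F(x)=0$. We also put
\[
\bar m^x=\bigl[w(x)\,\alpha(x,F(x))e^{-F(x)v}+J\beta(x,v)\bigr]dv.
\]
For a lattice chain, $dv$ is here the counting measure on $\Z-\la x$.

\begin{Le}\label{blowup}
On $U$ we have $cM\le w\le CM$ and $|J|\le Cw$. Moreover $(m^x-\bar m^x)/w(x)\to0$ vaguely, uniformly in $x\in U$.
\end{Le}

\begin{proof}
Take any sequence $\la\to\infty$ and points $x_\la\to x$ in $U$. Apply Lemma \ref{doubling} on a slightly larger interval. Along a subsequence, $m^{x_\la}/M(x_\la)$ converges vaguely to a nonzero measure $m$ of at most exponential growth. For a lattice chain we also let $\la x_\la$ converge modulo $1$. By \eqref{flux2} and Lemma \ref{liouville}, $m$ has the form \eqref{two}. By \eqref{flux2} and \eqref{pair},
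\[
w(x_\la)/M(x_\la)\to c_0+c_1>0,\qquad J/M(x_\la)\to-F(x)c_0.
\]
Substituting in the definition of $\bar m$, we see that $\bar m^{x_\la}/M(x_\la)$ also tends to $m$. Since the sequences were arbitrary, all the assertions follow.
\end{proof}

\begin{Le}\label{odelemma}
There are uniformly bounded functions $\varepsilon_\la,\kappa_\la$ on $U$, with $\varepsilon_\la\to0$ in $L^1(U)$, such that almost everywhere
\begin{equation}\label{ode}
w'=-(\la F-\gamma-\varepsilon_\la)\,w-(\la-\kappa_\la)\,J.
\end{equation}
\end{Le}

\begin{proof}
The function $w$ is Lipschitz. By \eqref{k}, and by \eqref{flux2} with $f=g^x$,
\[
w'=\int\bigl(\partial_xk^x-\la\,\partial_vk^x\bigr)dm^x=-\la Fw-\la J+\int\cE^x_\la\,dm^x.
\]
Let $\kappa_\la(x)$ be the integral of $\cE^x$ against $\beta(x,v)dv$. Lemma \ref{pairing} gives $\int\cE^xd\bar m^x=\gamma w+\kappa_\la J$. So \eqref{ode} holds with
\[
\varepsilon_\la(x)=\frac1{w(x)}\Bigl(\int\cE_\la^x\,dm^x-\int\cE^x\,d\bar m^x\Bigr).
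\]
By Lemmas \ref{doubling} and \ref{blowup}, this function is bounded and tends to zero almost everywhere. Dominated convergence completes the proof.
\end{proof}

Put
\begin{equation}\label{rhobar}
\bar\varrho(x)=w(x)\,\alpha(x,F(x))+J\beta(x,0).
\end{equation}
For bounded $v$, equation \eqref{ode} gives
\[
w(x+v/\la)=w(x)e^{-F(x)v}+J\,\frac{e^{-F(x)v}-1}{F(x)}+O(w(x)/\la).
\]
Thus $\bar\varrho(x+v/\la)$ differs from the density of $\bar m^x$ by $o(w(x))$. By Lemma \ref{blowup}, uniformly on compact subsets of the interior of $U$,
\begin{equation}\label{vague}
\bigl(m^x-\bar\varrho(x+v/\la)\,dv\bigr)/w(x)\to0\quad\text{vaguely}.
\end{equation}
Consequently $\mu_i^\la\simeq\bar\varrho_i$, provided that $\bar\varrho_i\ge cw$. It remains to evaluate $\bar\varrho$.

\medskip
\noindent{\sl Proof of part (i).}
Let $S_\la(x)=\int_0^x(\la F-\gamma-\varepsilon_\la)$. Integrating \eqref{ode} over a period gives, for some $c_\la>0$,
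\[
w(x)=c_\la\int_x^{x+1}\Bigl(1-\frac{\kappa_\la(y)}\la\Bigr)e^{S_\la(y)-S_\la(x)}dy,\qquad J=\frac{c_\la}\la\bigl(1-e^{S_\la(1)}\bigr).
\]
This holds also if $J=0$, because then $S_\la(1)=0$ and $we^{S_\la}$ is constant. Note that
\[
1-e^{S_\la(1)}=-\int_x^{x+1}S_\la'(y)\,e^{S_\la(y)-S_\la(x)}dy.
\]
Let $\Theta_x$ be the measure on $[x,x+1]$ with density $\exp\int_x^y(\la F-\gamma)$, and let $|\Theta_x|$ be its mass. Since $\varepsilon_\la\to0$ in $L^1$, we have uniformly in $x$
\begin{equation}\label{wJ}
w(x)=(1+o(1))\,c_\la|\Theta_x|,\qquad J=-c_\la\int F\,d\Theta_x+o(w(x)).
\end{equation}
Therefore
\begin{equation}\label{affine}
\bar\varrho(x)=c_\la\int\bigl[\alpha(x,F(x))-F(y)\beta(x,0)\bigr]\Theta_x(dy)+o(w(x)).
\end{equation}

The bracket equals $\alpha(x,F(x)-F(y))$ when $F(y)=0$ and when $F(y)=F(x)$. We show that only these values matter. Suppose that $|F(y)|\ge\eta$ and $|F(y)-F(x)|\ge\eta$. As $F$ is Lipschitz and periodic, $y$ is at distance at least $c\eta$ from $x$ and $x+1$. Moving from $y$ in the direction in which $S$ increases, we find that $S(y)\le\max_{[x,x+1]}S-c\eta^2$. On the other hand,
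\[
|\Theta_x|\ge c\la^{-1}\exp\Bigl(\la\max_{[x,x+1]}S-\la S(x)\Bigr).
\]
So these points $y$ carry a vanishing fraction of $\Theta_x$, uniformly in $x$.

We can thus replace the bracket in \eqref{affine} by $\alpha(x,F(x)-F(y))$. Its components are bounded away from zero. Hence $\bar\varrho_i\ge cw$, and the error is a relative error $o(1)$. This proves \eqref{formula} with the constant $c_\la$. Comparing total masses gives $c_\la Z_\la\to1$. \qed

\medskip
\noindent{\sl Proof of part (ii).}
By Section \ref{nec} the current is negligible, while $w\ge e^{-C\la}$ on $U$. So $\la J/w\to0$ uniformly. By \eqref{ode},
\[
w(x)=(1+o(1))\,w(x_0)\exp\int_{x_0}^x(\gamma-\la F),
\]
and $\bar\varrho_i=(1+o(1))\,w\,\alpha_i(x,F(x))$ by \eqref{rhobar}. \qed

\medskip
\noindent{\sl Proof of part (iii).}
The current is given by \eqref{current}. By \eqref{nonint}, if $y_*$ is close to $u'$ then $\int_x^{y_*}F\le-\omega-2$ for all $x\in V$. Integrate \eqref{ode} over $[x,y_*]$. Since $w(y_*)\le C\la$, the boundary term is $o(J)$. We obtain \eqref{wJ}, with $c_\la=\la J$ and with $\Theta_x$ carried by $[x,y_*]$. A small fixed neighborhood of $y_*$ carries a vanishing fraction of $\Theta_x$. The rest of the proof of (i) then applies, and gives the formula on $V$.

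Now let $F(x_0)=-\infty$. We claim that $M\le CJ$ near $x_0$. By \eqref{nonint} we can find $\delta>0$, a point $x_1>x_0+\delta$, and a smooth $G$ with
\[
F<G<0\ \text{ on }[x_0-3\delta,x_1+3\delta],\qquad\int_{x_0+\delta}^{x_1}G<-\omega-1.
\]
On this interval $H(y,G(y))<0$. Approximating a multiple of $r(y,G(y))$, we get a smooth positive $\tilde r$ with $A(y,G(y))\tilde r(y)\le-2\cdot\one$. For $|x-x_0|\le\delta$ put
\[
f_0(y,i)=\psi(y)\,\tilde r_i(y)\,e^{\la\int_x^yG},
\]
where $\psi$ is a smooth cutoff, equal to $1$ for $y\le x_1+\delta$ and to $0$ for $y\ge x_1+2\delta$. For large $\la$ we have $L_\la f_0\le-\la e^{\la\int_x^yG}$ on $[x_0-2\delta,x_1]$. For $y\ge x_1$ we have $|L_\la f_0|\le C\la e^{-\la(\omega+1)}$.

Let $T$ be a bound for $f_0$ on $y\ge x-R_1/\la$, independent of $\la$ and $x$. Let $\Psi$ be smooth, convex and nonincreasing, with $\Psi'=-1$ on $[0,T]$ and $\Psi=0$ on $[T+1,\infty)$. For large $\la$ the function $f=\Psi(f_0)$ vanishes for $y\le x_0-3\delta/2$, and we extend it by zero to the left. It equals $\Psi(0)$ for $y\ge x_1+2\delta$. Moreover $L_\la f\ge0$ for $y\le x_1$, and $L_\la f\ge c\la$ for $|y-x|\le R_1/\la$. By \eqref{flux2},
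\[
cM(x)\le\Psi(0)J+C\la e^{-\la(\omega+1)}\le CJ,
\]
which proves the claim.

Let $x_\la\to x$ with $|x-x_0|<\delta$. By the claim, the measures $m^{x_\la}/J$ are vaguely precompact, and any limit $m$ has uniformly bounded mass on unit intervals. It also satisfies $\int\cL^xf\,dm=0$ for $f\in C_c^\infty$. By (C), its Fourier transform is supported at the origin (modulo $2\pi$ for a lattice chain). So $m$ has a polynomial density, which must be constant by the mass bound. It is then a multiple of $\ell(x,0)$. Passing to the limit in \eqref{flux2} with $f_\infty=1$ shows that the multiple is $1/\partial_pH(x,0)$. Thus \eqref{vague} holds near $x_0$ with
\begin{equation}\label{near}
w=J,\qquad\bar\varrho(x)=J\,\ell(x,0)/\partial_pH(x,0).
\end{equation}
This completes the proof. \qed

\section{Proof of Theorem \ref{sharp}, part (iv)}\label{point}

We use $w$ and $\bar\varrho$ from \eqref{rhobar} or from \eqref{near}. In either case \eqref{vague} holds, and locally $|w'|\le C\la w$, $M\le Cw$, $cw\le\bar\varrho_i\le Cw$ and $|\bar\varrho_i'|\le C\la w$. We must show that $\mu_i^\la$ has density $\bar\varrho_i+o(w)$.

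Suppose first that all the $a_i$ are positive. Put $m=m^x/w(x)$, and evaluate the coefficients at $x+v/\la$. By \eqref{flux2}, $\frac12(a_im_i)''-(b_im_i)'$ is a measure of locally bounded mass. So $\frac12(a_im_i)'-b_im_i$ is a locally bounded function. Hence $a_im_i$ has locally bounded variation, and $m_i$ has a locally bounded density. This in turn bounds $(a_im_i)'$. The densities are thus locally equi-Lipschitz, and the convergence \eqref{vague} is locally uniform.

For a PDMP the zeros of the fields require a separate estimate. For a row vector $\fs$ of signed measures put
\[
\cD\fs=\la^{-1}(\fs B)'-\fs Q.
\]
The vector $\mu=(\mu_i^\la)_i$ satisfies $\cD\mu=0$. Inequalities below are componentwise, and functions are identified with densities.

\begin{Le}\label{maxp}
Let $V'$ be an open set on which $w>0$ and $|w'|\le C\la w$, and let $V\subset V'$ be compact. If $|\cD\fs|\le\eta w$ and $|\fs B|\le\eta w$ on $V'$, then $|\fs|\le C\eta w$ on $V$ for large $\la$.
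\end{Le}

\begin{proof}
For a smooth cutoff $\psi$ we have $\cD(\psi\fs)=\psi\cD\fs+\la^{-1}\psi'\fs B$. After multiplying by a cutoff and extending $w$, we may therefore assume that $V=V'=\T$. Choose $K$ with $|w'|\le(K-1)\la w$, and put $\cD_K\fs=\cD\fs+K\fs|B|$.

We first show that $\cD_K\fs\ge0$ implies $\fs\ge0$. Let $T_t$ be the semigroup of the PDMP killed at rate $\la K|b_i|$. Its forward equation is a linear transport system with Lipschitz velocities, so its measure valued solutions are unique, by the method of characteristics. Hence
\[
\fs=\fs T_t+\la\int_0^t(\cD_K\fs)T_s\,ds.
\]
Since $Q$ is irreducible and the fields have no common zero, the process has positive probability of being killed before time $1$ from every initial state. By continuity and compactness $\sup T_1\one<1$. Letting $t\to\infty$ proves the implication.

The matrix $|B|-Q$ is irreducibly diagonally dominant, with nonpositive off--diagonal entries. So the row vector $\upsilon=\one^T(|B|-Q)^{-1}$ is positive and Lipschitz. For large $\la$,
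\[
\cD_K(w\upsilon)\ge w\upsilon(|B|-Q)-Cw/\la\ge w/2.
\]
Thus $\cD_K\bigl(2(K+1)\eta w\upsilon\pm\fs\bigr)\ge0$, and the lemma follows.
\end{proof}

We check that $\cD\bar\varrho=O(w/\la)$. For \eqref{near} this follows from $\ell(x,0)Q=0$. For \eqref{rhobar}, equation \eqref{ode} gives
\[
\cD\bar\varrho=-w\,\alpha(F)(Q+FB)-J\bigl(\alpha(F)B+\beta(x,0)Q\bigr)+O(w/\la).
\]
The first term vanishes because $\alpha(F)A(F)=0$. If $F\ne0$, the second vanishes by the same identity and $\alpha(0)Q=0$. If $F=0$, it vanishes by differentiating $\alpha A=H\alpha$ at $p=0$.

Put $\fs=\mu-\bar\varrho$, so that $\cD\fs=O(w/\la)$. In the variable $v$ the stationary equation reads $(m^xB)'=m^xQ$. Thus $m^xB$ is a function whose integral and variation on $[-1,1]$ are at most $CM(x)$. It follows that $|\fs B|\le Cw$, and Lemma \ref{maxp} gives $|\fs|\le Cw$. In particular $\mu$ has a density.

Now $(\fs B)'=\la(\fs Q+\cD\fs)=O(\la w)$. So the functions $v\mapsto(\fs B)(x+v/\la)/w(x)$ are locally equi-Lipschitz. They tend to zero vaguely by \eqref{vague}, hence locally uniformly. Therefore $|\fs B|=o(w)$, and a second application of Lemma \ref{maxp} gives $|\fs|=o(w)$. \qed

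\end{document}
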